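\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{External-Memory Multimaps by Rebuilding at Random Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multimap stores key-value pairs and lets one key have many values.
Angelino, Goodrich, Mitzenmacher, and Thaler proved that a multimap can be kept
in external memory in linear space, with constant unamortized I/O cost for
updates and membership queries and with optimal reporting of the values of a
key. Their bounds are expected for insertions and worst-case for all other
operations. We give a short proof of this theorem, using plain arrays and two
ordinary cuckoo hash tables from which nothing is ever deleted. Arrays are
enlarged, and the whole structure is rebuilt, at random times, and one
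elementary lemma bounds the cost of both. The construction does not depend on
the block size.
\end{abstract}

\section{Introduction}

A \emph{multimap} maintains a set $C$ of key-value pairs, or \emph{items}, any
number of which may share a key. It has six operations:
\begin{itemize}
\item insert$(k,v)$: add the item $(k,v)$, which is assumed to be absent.
\item isMember$(k,v)$: report whether $(k,v)\in C$.
\item remove$(k,v)$: delete $(k,v)$, or signal an error if it is absent.
\item findAll$(k)$: list the items with key $k$.
\item removeAll$(k)$: delete the items with key $k$.
\item count$(k)$: report the number, $n_k$, of items with key $k$.
\end{itemize}

\subsection{Motivation}

Inverted files and the adjacency lists of graphs are multimaps, and in both the
number of values varies widely from key to key. On a disk, this raises two
difficulties. A fast findAll needs the values of a key to stay close together
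as their number changes. A fast removeAll has no time to visit the items it
deletes, and so it leaves garbage behind. Earlier solutions move data and
reclaim garbage a little at a time, and most of their complexity comes from
doing so.

Our starting point is that only insertions need new space, and insertions are
allowed an \emph{expected} bound. We may therefore leave all reorganization to
insertions and do it in bulk, provided that no particular insertion is likely
to be the one that does it.

\subsection{Previous Related Work}

The theorem we prove is Theorem~3 of Angelino {\it et al.}~\cite{agmt}. They
adapt bucketed cuckoo hashing~\cite{dw} to large blocks and combine it with a
\emph{multiqueue}, in which light keys share blocks and heavy keys own lists of
blocks. A charging argument pays for splitting and merging blocks and for keys
changing type. These actions are then revised and deamortized with forwarding
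pointers, and cuckoo insertion is modified to expel the stale entries left by
removeAll.

The closest construction to ours is the later one of Goodrich, Hirschberg,
Mitzenmacher, and Thaler~\cite{ghmt}. It uses two dictionaries and one array per
key, a layout that we keep. They deamortize an amortized version of this
structure, relying on nested cuckoo tables and on a constant-time method for
allocating and freeing memory~\cite{bdm}. Their multimap is cache-oblivious, and
its insertions take constant time with overwhelming probability, a tail bound
that we do not claim.

The devices we use are known individually. Checking a possibly stale index
against an array is the sparse-set technique of Briggs and Torczon~\cite{bt},
which goes back to Aho, Hopcroft, and Ullman~\cite[Exercise~2.12]{ahu}.
Discarding garbage by global rebuilding is classical (see Overmars~\cite{ov}).
Random thresholds that turn the cost of a rebuild into an expected cost per
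operation are used, for example, by Bender, Kuszmaul, and Zhou~\cite{bkz}. Our
contribution is to show that these devices suffice for the whole theorem, with
no block management, memory allocator, or background work.

\subsection{Our Results}

We work in the two-level I/O model~\cite{av}. An item, address, or counter takes
$O(1)$ words, a block holds $B$ items, and the cache needs only $O(1)$ blocks.
As in~\cite{agmt}, fully random hash functions are available. The sequence of
operations is arbitrary but does not depend on our random choices, and each
operation finishes before the next begins.

We obtain the bounds in Table~\ref{tbl:bounds}, which are those
of~\cite{agmt}, using $O(N/B)$ blocks. None of the bounds is amortized. In
particular, \emph{each individual} insertion has constant expected cost,
although it may, as in~\cite{agmt}, occasionally rebuild a table. In~\cite{agmt}
the hash tables are allocated for $N$ items and are not resized, so $N$ bounds
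the number of items present at once. We may take $N$ to be the largest size that
$C$ has had so far, and we need not know it in advance. (If $N<B$, read the
space bound as $O(1)$ blocks.)

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Operation} & \textbf{I/Os} & \textbf{Guarantee}\\
\hline
insert$(k,v)$ & $O(1)$ & expected\\
isMember$(k,v)$ & $O(1)$ & worst case\\
remove$(k,v)$ & $O(1)$ & worst case\\
findAll$(k)$ & $O(1+n_k/B)$ & worst case\\
removeAll$(k)$ & $O(1)$ & worst case\\
count$(k)$ & $O(1)$ & worst case\\
\hline
\end{tabular}
\caption{\label{tbl:bounds}The cost of a single multimap operation.}
\end{table}

We describe everything for a random access machine (RAM) whose memory is laid
out consecutively on the disk. One RAM step then costs $O(1)$ I/Os, a scan of
$\ell$ consecutive values costs $O(1+\ell/B)$ I/Os, and the first $O(N)$ words
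fill $O(N/B)$ blocks. These are the only facts about blocks that we use.

\section{Insertion-Only Cuckoo Hashing}
\label{sec:hash}

The one result we import is the analysis of ordinary cuckoo hashing, with one
entry per cell, by Pagh and Rodler~\cite{pr}. Suppose that a fixed sequence of
at most $L$ distinct keys is inserted into two empty tables of $2L$ cells each,
using fresh random hash functions. This attempt \emph{fails}, and stops, if an
insertion exceeds a suitable limit of $\Theta(\log L)$ evictions. They show that
any given insertion takes $O(1)$ expected time and causes a failure with
probability $O(1/L^2)$. A lookup reads two cells. With the usual rehashing after
a failure, this gives the following.

\begin{theorem}[Pagh and Rodler]
\label{thm:dict}
There is a dictionary for up to $L$ keys, each with $O(1)$ words of data, that
occupies $O(L)$ words and can be initialized or listed in $O(L)$ time. Looking
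up a key, or overwriting the data of a stored key, takes $O(1)$ worst-case time.
In any fixed sequence of at most $L$ insertions, each insertion takes $O(1)$
expected time.
\end{theorem}

\begin{proof}
Only rehashing remains to be accounted for. We may assume that $L$ exceeds a
large constant. An attempt takes $O(L)$ expected time in all and fails with
probability $O(1/L)\le 1/2$. So, given that the first attempt fails, all later
attempts together take $O(L)$ expected time. They add at most
$O(1/L)\cdot O(L)=O(1)$ to the expected cost of any one insertion.
\end{proof}

\section{Multimaps with an Insertion Budget}
\label{sec:budget}

We first build a multimap that starts empty and has a \emph{budget} $L$. It must
handle at most $L$ calls to insert over its lifetime, interleaved with any
number of other operations. Such a structure can afford never to reclaim space.

\subsection{The Primary Structure}

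There are three components.
\begin{itemize}
\item A pool of $6L$ cells, each able to hold a value. Arrays are cut from the
pool from left to right and are never returned.
\item A dictionary $\mathcal T$ that stores, for each key $k$ inserted so far,
the count $n_k$ and the address and capacity of an array $A_k$ in the pool. A
key that is not in $\mathcal T$ has $n_k=0$.
\item A dictionary $\mathcal D$ that stores, for each pair $(k,v)$ inserted so
far, a positive integer $\mathcal D(k,v)$.
\end{itemize}
Both dictionaries come from Theorem~\ref{thm:dict}. For every key $k$ we keep
one invariant:
\begin{equation}
\label{eq:inv}
\begin{gathered}
A_k[1],\dots,A_k[n_k]\text{ are the current values of $k$, each listed once, and}\\
\mathcal D(k,A_k[i])=i\quad\text{for } 1\le i\le n_k .
\end{gathered}
\end{equation}
The invariant says nothing about the entries of $\mathcal D$ for deleted items.
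Also, since $\mathcal D$ holds indices and not addresses, an array can be moved
without touching $\mathcal D$.

\subsection{The Operations}

Each operation starts by looking up $k$ in $\mathcal T$.
\begin{itemize}
\item count$(k)$: Return $n_k$.
\item findAll$(k)$: Scan $A_k[1],\dots,A_k[n_k]$.
\item removeAll$(k)$: If $k$ is in $\mathcal T$, set $n_k\leftarrow 0$.
\item isMember$(k,v)$: Return true exactly when $i=\mathcal D(k,v)$ exists,
$i\le n_k$, and $A_k[i]=v$.
\item remove$(k,v)$: If isMember$(k,v)$ is false, signal an error. Otherwise let
$i=\mathcal D(k,v)$ and $u=A_k[n_k]$. Set $A_k[i]\leftarrow u$ and
$\mathcal D(k,u)\leftarrow i$, and decrement $n_k$.
\item insert$(k,v)$: If $k$ is not in $\mathcal T$, add it, with $n_k=0$ and a
new array of capacity~$1$. If $n_k$ equals the capacity $c$ of $A_k$, replace
$A_k$ by a copy whose capacity is chosen uniformly at random from
$\{2c+1,\dots,3c\}$. Then increment $n_k$ and set $A_k[n_k]\leftarrow v$ and
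$\mathcal D(k,v)\leftarrow n_k$, adding $(k,v)$ to $\mathcal D$ if it is not
already there.
\end{itemize}

By~\eqref{eq:inv}, every item of $C$ passes the membership test. Conversely, if
$(k,v)$ passes, then $v$ is among the first $n_k$ entries of $A_k$, so
$(k,v)\in C$. Stale entries of $\mathcal D$ are therefore harmless. Each update
preserves~\eqref{eq:inv}: removeAll empties the list, remove overwrites $v$ with
the last value and drops the last position (this is also correct when $u=v$),
and insert appends $v$. Whenever a value gets a new index, $\mathcal D$ records
it.

The first five operations never add an entry to a dictionary or move an array.
Each takes $O(1)$ worst-case time, apart from the single scan in findAll.

\paragraph{Space.}
Each dictionary receives at most $L$ entries. If a key is used in $a\ge1$
insertions, then its largest array has capacity at most $3a$, because an array
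is replaced only when it is full. Successive capacities more than double, so all
the arrays of this key take at most $6a$ cells. Thus the pool never runs out,
and the structure fits in $KL$ consecutive words, for an absolute constant $K$.
Its items can be listed in $O(L)$ time by listing $\mathcal T$ and calling
findAll on each key.

\subsection{The Expected Cost of an Insertion}

The next lemma does all of our deamortization, both here and in
Section~\ref{sec:combine}.

\begin{lemma}
\label{lem:random}
Let $t_0,t_1,\dots$ and $1\le m_0\le m_1\le\cdots$ be random integers such that,
given $t_0,m_0,\dots,t_j,m_j$, the gap $t_{j+1}-t_j$ is uniform in
$\{m_j+1,\dots,2m_j\}$. For each $j\ge0$, charge $m_j$ to the integer $t_{j+1}$.
Then the expected charge to any fixed integer $t$ is at most~$1$.
\end{lemma}

\begin{proof}
Let $E_j$ be the event that $m_j<t-t_j\le 2m_j$. Given $t_j$ and $m_j$, the
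probability that $t_{j+1}=t$ is $1/m_j$ if $E_j$ holds and $0$ otherwise. So the
expected charge to $t$ is $\sum_j\Pr(E_j)$. The events $E_j$ are disjoint, for
if $E_j$ holds and $i>j$, then
\[
t-t_i\;\le\;(t-t_j)-(t_{j+1}-t_j)\;<\;2m_j-m_j\;\le\;m_i .\qedhere
\]
\end{proof}

Now fix one call insert$(k,v)$. The sequences of keys added to $\mathcal T$ and
of pairs added to $\mathcal D$ are determined by the sequence of operations, so
the dictionary work of this call takes $O(1)$ expected time by
Theorem~\ref{thm:dict}.

It remains to bound the copying. Let $t$ be the value of $n_k$ just before the
call, which is also determined by the sequence of operations. Imagine that the
successive capacities $1=c_0<c_1<\cdots$ of $A_k$ are all drawn in advance. They
satisfy the hypothesis of Lemma~\ref{lem:random} with $t_j=m_j=c_j$. The call
can copy only if $t=c_0$, when it copies one value, or if $t=c_{j+1}$ for some
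$j$, when it copies $c_{j+1}\le 3c_j$ values. By the lemma, the expected number
of values copied is at most $1+3$. This proves the following.

\begin{theorem}
\label{thm:budget}
A multimap with budget $L$ can be stored in $KL$ consecutive words, and
initialized or listed in $O(L)$ time, so that each operation in any fixed
sequence within the budget meets its bound in Table~\ref{tbl:bounds}.
\end{theorem}

\section{Combining Insertion Budgets and Random Rebuilding}
\label{sec:combine}

To remove the budget, we divide time into phases and use a new structure in
each. Number the user's insertions $1,2,\dots$, and put $t_0=0$ and $m_0=1$.
Phase $j$ begins with at most $m_j$ items, once $t_j$ insertions have been made,
and proceeds as follows.
\begin{enumerate}
\item Create the structure of Theorem~\ref{thm:budget} with budget $3m_j$ and
fresh randomness, and insert the current items into it.
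\item Choose $t_{j+1}-t_j$ uniformly at random from $\{m_j+1,\dots,2m_j\}$. Pass
the user's operations to the structure, up to and including insertion number
$t_{j+1}$.
\item List the items, discard the structure, and set $m_{j+1}=\max\{m_j,|C|\}$.
\end{enumerate}
Step~3 and the next phase's Step~1 form a \emph{rebuild}, which is carried out
entirely within insertion $t_{j+1}$. The structure of phase $j$ receives at most
$m_j+2m_j$ insertions, so its budget is respected, and
$m_j\le m_{j+1}\le 3m_j$.

\paragraph{Space.}
We place each structure at the start of memory. In the rebuild that ends phase
$j$, the old and the new structure each fit in the first $9Km_j$ words, and we
write the list of at most $3m_j$ items just after those words. Since $m_j$ is
either $1$ or a size that $C$ has had, we only ever use the first $O(N+1)$
words. This holds for every outcome of the random choices.

\paragraph{I/O complexity.}
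Operations other than insert never cause a rebuild, so they keep the worst-case
bounds of Theorem~\ref{thm:budget}.

Consider insertion number $t$. The schedule $(t_j,m_j)_{j\ge0}$ depends only on
the user's operations (extended arbitrarily, if there are finitely many
insertions) and on the choices in Step~2. Condition on the schedule. Given also
the list of items with which a phase starts, the structure of that phase
receives a fixed sequence of operations, independent of its own randomness, so
Theorem~\ref{thm:budget} applies to it. Hence insertion $t$ itself costs $O(1)$
expected I/Os. If $t=t_{j+1}$ for some $j$, there is also a rebuild. This lists
one structure, initializes another, and makes at most $3m_j$ insertions, for
$O(m_j)$ expected I/Os in all.

Thus, given the schedule, the expected cost of insertion $t$ is $O(1)$ plus a
constant times the charge to $t$ in Lemma~\ref{lem:random}. By that lemma, the
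average of this cost over schedules is $O(1)$. The proof of the main theorem is
now complete.

\begin{theorem}
\label{thm:main}
There is an external-memory multimap that meets all the unamortized bounds of
Table~\ref{tbl:bounds} and always occupies $O(N/B)$ blocks, where $N$ is the
largest number of items it has held at once. It needs to know neither $N$
nor~$B$.
\end{theorem}

\section{Conclusion}

We have derived the multimap theorem of Angelino {\it et al.}\ from ordinary
cuckoo hashing, one invariant, and one lemma about random gaps. Because the
block size is never used, the structure is cache-oblivious, and on a RAM it
achieves the bounds of Table~\ref{tbl:bounds} with $B=1$.

The simplicity comes from letting an insertion do a lot of work with
correspondingly small probability. Applications in which every insertion must be
fast with high probability still call for incremental methods such as those
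of~\cite{ghmt}. We have also made no effort to reduce constant factors, and it
would be interesting to test this structure on the skewed workloads used in the
experiments of~\cite{agmt}.

\end{document}
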